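# The MIT bag operator with large negative mass: asymptotics to all orders in the whole gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Dirac operator with mass $-m\to-\infty$ and MIT bag boundary condition on a smooth bounded domain in $\mathbb R^d$, $d\ge2$. We construct effective operators on the boundary that give all eigenvalues in the closed gap $[-m,m]$, with their signs, up to any prescribed power of $1/m$. We compute the first four corrections; the first amounts to moving the boundary inwards by $1/(2m)$. We deduce the optimal convergence rate, complete asymptotic expansions, a Weyl law with sharp remainder for the gap, and norm resolvent convergence. The previously known estimate had relative error $m^{-1/2}$, held for $d=3$, and excluded the edges of the gap.

## 1. Introduction

### 1.1 Setting

Let $\Omega\subset\mathbb R^d$, $d\ge 2$, be a bounded domain with $C^\infty$ boundary $\Gamma$ and outer unit normal $n$. Let $\kappa_1,\dots,\kappa_{d-1}$ be the eigenvalues of the Weingarten map $dn$, with orthonormal eigenvectors $e_i$, and put $\kappa=\sum\kappa_i$.

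Let $\alpha_1,\dots,\alpha_d,\beta$ be anticommuting Hermitian unitary $N\times N$ matrices, where $N=2^{\lfloor (d+1)/2\rfloor}$. Put $c(X)=-\mathrm i\,\alpha\cdot X$ and $\mathcal B=\beta c(n)$. The MIT bag operator with mass $-m$ is
$$H_m=-\mathrm i\,\alpha\cdot\nabla-m\beta,\qquad \operatorname{Dom}H_m=\{\psi\in H^1(\Omega,\mathbb C^N):\ \mathcal B\psi=\psi\text{ on }\Gamma\}.$$
It is self-adjoint with compact resolvent, and for $\psi\in\operatorname{Dom}H_m$
$$\|H_m\psi\|^2-m^2\|\psi\|^2=\int_\Omega|\nabla\psi|^2+\int_\Gamma\Big(\frac\kappa2-m\Big)|\psi|^2 .\tag{1}$$
These facts are proved in [1] for $d=3$ and in [2, §2.1] for all $d$.

Let $P=\frac12(1+\mathcal B)$ and $S=\operatorname{Ran}P$, a bundle of rank $N/2$ over $\Gamma$. With Clifford multiplication $c$ and connection $P\partial$, it is a Dirac bundle. Its Dirac operator
$$D=P\sum_i c(e_i)\partial_{e_i}$$
is elliptic and self-adjoint on $H^1(\Gamma,S)$, and $D^2$ has the scalar principal symbol $|\xi|^2$. The Lichnerowicz formula reads
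$$\|Df\|^2=\int_\Gamma|\nabla_\Gamma f|^2+\Big(\sum_{i<j}\kappa_i\kappa_j-\frac{\kappa^2}4\Big)|f|^2 .$$
So $D^2$ is the effective operator of [1], written there as $\mathcal L^\Gamma-\kappa^2/4+K$. By [2, §2.2], it is unitarily equivalent to the square of the intrinsic spin Dirac operator of $\Gamma$.

### 1.2 Previous results

Arrizabalaga, Le Treust and Raymond [1] treat $d=3$ and the eigenvalues $E$ with $|E|\le m\sqrt{1-\varepsilon_0}$, for fixed $\varepsilon_0>0$. They bound $E^2$ between eigenvalues of two perturbations of $D^2$ of relative size $m^{-1/2}$. The resulting error in $E$ is $O(m^{-1/2})$ for a fixed eigenvalue and $O(m^{1/2})$ at energies of order $m$.

Moroianu, Ourmières-Bonafos and Pankrashkin [2, Theorem 1] prove in every dimension that the $j$-th eigenvalue of $H_m^2$ tends to that of $D^2$, for fixed $j$. They leave remainder estimates and operator convergence to future work. Flamencourt [3] extends the convergence to spin manifolds.

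For Lorentz scalar shells in $\mathbb R^3$, Holzmann, Ourmières-Bonafos and Pankrashkin [4] count the eigenvalues in the gap with remainder $O(m\log m)$. They exclude the coupling that gives the MIT bag. The recent works [5, 6] concern a different limit, in which a mass outside $\Omega$ tends to infinity.

To my knowledge, [1] and [2] are the best results on the present problem.

### 1.3 New results

For small $t\ge0$, let $\Phi_t(s)=s-tn(s)$, $\Gamma_t=\Phi_t(\Gamma)$ and $a_t=\prod_i(1-t\kappa_i)$. The parallel hypersurface $\Gamma_t$ has the same normals as $\Gamma$, and hence the same bundle $S$. Let $D(t)$ be the operator $D$ of $\Gamma_t$, transported to $L^2(\Gamma,S)$ by the unitary map $f\mapsto a_t^{1/2}f\circ\Phi_t$:
$$D(t)=a_t^{1/2}\sum_i(1-t\kappa_i)^{-1}c(e_i)P\partial_{e_i}\,a_t^{-1/2}.$$
This is a smooth family of symmetric first-order operators. Write $D^{(k)}=\partial_t^kD(t)|_{t=0}$ and $\dot D=D^{(1)}$, so that
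$$\dot D=\sum_i\kappa_i\,c(e_i)P\partial_{e_i}+\tfrac12c(\operatorname{grad}\kappa).\tag{2}$$

Fix a real $z_0\notin\operatorname{sp}D$. If $T$ is self-adjoint with compact resolvent, and unbounded above and below, we number its eigenvalues with multiplicity as
$$\dots\le\lambda_{-1}(T)\le\lambda_0(T)\le z_0<\lambda_1(T)\le\lambda_2(T)\le\cdots .$$
Put $E_j(m)=\lambda_j(H_m)$, $\lambda_j=\lambda_j(D)$, $\langle x\rangle=1+|x|$ and $\{X,Y\}=XY+YX$. Let $0<\mu_1\le\mu_2\le\cdots$ be the eigenvalues of the Dirichlet Laplacian in $L^2(\Omega,\mathbb C^N)$.

In Section 3 we construct, by an explicit recursion, symmetric differential operators $A_k$ on $S$ that do not depend on $m$. They satisfy
$$\operatorname{ord}A_k\le o_k:=\lfloor(2k+1)/3\rfloor\qquad(k\ge1),\tag{3}$$
and the first five are
$$A_0=D,\quad A_1=\tfrac12\dot D,\quad A_2=\tfrac14D^{(2)},\quad A_3=\tfrac18D^{(3)},\quad A_4=\tfrac1{16}\big(D^{(4)}-\{\dot D,\{\dot D,D\}\}\big).\tag{4}$$
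The truncated series need not be elliptic, so we cut off very high frequencies. Let $\Theta$ be the spectral projection of $D$ for $[-m^{3/2},m^{3/2}]$, and set
$$A^{[K]}=\sum_{k=0}^Km^{-k}A_k,\qquad L_K=D+\sum_{k=1}^Km^{-k}\,\Theta A_k\Theta .$$

**Theorem 1.** *Let $0\le\Lambda<\mu_1$ and let $K\ge0$ be an integer. There are $C,C',m_0$ such that the following holds for all $m\ge m_0$ and all $j\in\mathbb Z$ with $E_j(m)^2\le m^2+\Lambda$.*

*(a) We have*
$$|E_j(m)-\lambda_j(L_K)|\le C\,m^{-K-1}\langle\lambda_j\rangle^{\lfloor 2K/3\rfloor+1}\le C'm^{-K/3}.$$
*For $K\le3$, one may replace $L_K$ by the first-order differential operator $A^{[K]}$.*

*(b) We have*
$$|E_j(m)-\lambda_j|\le \frac{C\langle\lambda_j\rangle}{m},\qquad \Big|E_j(m)-\lambda_j\Big(D\big(\tfrac1{2m}\big)\Big)\Big|\le \frac{C\langle\lambda_j\rangle}{m^2}.$$

Both estimates in (b) are optimal (Section 7). Theorem 1 follows from a decoupling of the whole operator, which also explains the restriction $\Lambda<\mu_1$: bulk eigenvalues appear at $E^2=m^2+\mu_1+o(1)$.

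**Theorem 2.** *Let $1<\gamma<3/2$, $M>0$ and $K>(M+\gamma)/(1-2\gamma/3)$. Let $F$ be the spectral subspace of $L_K$ for $[-m^\gamma,m^\gamma]$. For large $m$ there are an isometry $U:F\to L^2(\Omega,\mathbb C^N)$ and a self-adjoint operator $H^{\rm b}$ in $(UF)^\perp$, with compact resolvent, such that*
$$H_m=\big(UL_KU^*\oplus H^{\rm b}\big)+X,\qquad\|X\|\le m^{-M}.$$
*For each fixed $k$, the $k$-th eigenvalue of $(H^{\rm b})^2-m^2$ tends to $\mu_k$ as $m\to\infty$.*

Let $\mathcal N(T;r)$ be the number of eigenvalues of $T$ in $[-r,r]$.

**Corollary 3.** *The following hold as $m\to\infty$.*

*(i) For each fixed $j$ there is a complete expansion $E_j(m)\sim\lambda_j+\sum_{k\ge1}c_{j,k}m^{-k}$. The numbers $c_{j,1}$ with $\lambda_j=\lambda$ are the eigenvalues of the Hermitian form*
$$\ker(D-\lambda)\ni f\longmapsto\frac12\operatorname{Re}\int_\Gamma\sum_i\kappa_i\,\big(f,c(e_i)\partial_{e_i}f\big)_{\mathbb C^N}.$$

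*(ii) We have*
$$\mathcal N\big(D(\tfrac1{2m});m-\tfrac Cm\big)\le\mathcal N(H_m;m)\le\mathcal N\big(D(\tfrac1{2m});m+\tfrac Cm\big).$$
*If $\omega_{d-1}$ is the volume of the unit ball in $\mathbb R^{d-1}$, then*
$$\mathcal N(H_m;m)=\frac N2\,\frac{\omega_{d-1}|\Gamma|}{(2\pi)^{d-1}}\,m^{d-1}+O(m^{d-2}).$$

*(iii) For $z\in\mathbb C\setminus\mathbb R$,*
$$\|(H_m-z)^{-1}-J_0(D-z)^{-1}J_0^*\|=O(1/m).$$
*Here $(J_0f)(\Phi_t(s))=\sqrt{2m}\,e^{-mt}\chi(t\sqrt m)\,a_t(s)^{-1/2}f(s)$, extended by zero, where $\chi\in C_c^\infty([0,1))$ is fixed, $0\le\chi\le1$, and $\chi=1$ on $[0,\frac12]$.*

**Method.** We build an almost invariant subspace, following the general idea of adiabatic perturbation theory [7, 8]. Two further ingredients give uniformity in the whole gap. The first is a cancellation, based on $[D,\{D,Y\}]=[D^2,Y]$. It yields (3) and makes the expansion valid at frequencies much larger than $m$. The second is a trace inequality on the orthogonal complement of the subspace (Lemma 8). It replaces the Agmon estimates of [1], which degenerate at the edges of the gap. The form in Corollary 3(i) is the Bourguignon–Gauduchon variation formula [9] for the parallel hypersurfaces.

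Throughout, $h=1/m$ is small. Constants may depend on $\Omega,z_0,\Lambda,K,\gamma$ and on Sobolev indices, but not on $h$, $j$ or the functions being estimated. We write $\|f\|_s=\|(D-z_0)^sf\|$ for integers $s\ge0$. By ellipticity this is equivalent to the norm of $H^s=H^s(\Gamma,S)$.

## 2. Preliminaries

The matrix $\beta$ anticommutes with $\mathcal B$, so it maps $S$ unitarily onto $S^\perp$. In a collar $0<t<\delta$ we can therefore write
$$\psi\circ\Phi_t=a_t^{-1/2}\big(v(t)+\beta w(t)\big),$$
where $v(t)$ and $w(t)$ are sections of $S$. The map $\psi\mapsto(v,w)$ is unitary from $L^2$ of the collar onto $L^2((0,\delta);L^2(\Gamma,S)^2)$. The next lemma is a version of the standard collar decomposition of a Dirac operator.

**Lemma 4.** *In these variables the boundary condition is $w(0)=0$, and $H_m$ acts as*
$$\begin{pmatrix}D(t)&\partial_t-m\\-\partial_t-m&-D(t)\end{pmatrix}.$$

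*Proof.* The statement on the boundary condition is clear. Extend $n$, $\mathcal B$ and $P$ to be constant along normal lines. The principal curvatures of $\Gamma_t$ are $\kappa_i^t=\kappa_i/(1-t\kappa_i)$, with sum $\kappa^t=-\partial_t\log a_t$.

We have $-\mathrm i\,\alpha\cdot\nabla=T-\beta\mathcal B\,\partial_t$, where $T=\sum c(e_i)\partial_{e_i}$ differentiates along $\Gamma_t$. Each $c(e_i)$ commutes with $\mathcal B$, so
$$[T,\mathcal B]=\sum_i\kappa_i^t\,c(e_i)\beta c(e_i)=\kappa^t\beta .$$
If $u=Pu$, this gives $(1-P)Tu=\frac12\kappa^t\beta u$, and hence
$$-\mathrm i\,\alpha\cdot\nabla u=PTu+\beta\big(-\partial_t+\tfrac12\kappa^t\big)u .$$
Since $a_t^{1/2}(-\partial_t+\frac12\kappa^t)a_t^{-1/2}=-\partial_t$, the operator $-\mathrm i\,\alpha\cdot\nabla$ sends $(v,0)$ to $(D(t)v,-\partial_tv)$. It anticommutes with $\beta$, which exchanges $v$ and $w$. The formula follows. ∎

Call an $h$-dependent family $T$ of symmetric operators with domain $H^1$ *admissible* if, for every $s\ge0$,
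$$\|(T-D)f\|_s\le C_sh\|f\|_{s+1}\qquad(f\in H^{s+1}).$$
The families $D$ and $D(h/2)$ are admissible, and so is $A^{[K]}$ for $K\le3$. Given (3), every $L_K$ is admissible, because $\frac32(o_k-1)\le k-1$ and therefore
$$\|h^k\Theta A_k\Theta f\|_s\le Ch^{k-\frac32(o_k-1)}\|f\|_{s+1}\le Ch\|f\|_{s+1}.$$
Also $A_k-\Theta A_k\Theta=(1-\Theta)A_k+\Theta A_k(1-\Theta)$ and $\|(1-\Theta)g\|_s\le Ch^{3p/2}\|g\|_{s+p}$. Hence, for all integers $s,p\ge0$,
$$\|(A^{[K]}-L_K)f\|_s\le C\sum_{k=1}^Kh^{k+3p/2}\|f\|_{s+p+o_k}.\tag{5}$$

**Lemma 5.** *Let $T$ be admissible. For small $h$, $T$ is self-adjoint with compact resolvent, $\|(T-z_0)^{-1}\|\le C$, and the following hold.*

*(i) For each $s$ and $h\le h_s$, we have $\|f\|_s\le2^s\|(T-z_0)^sf\|$ on $\operatorname{Dom}T^s$. In particular, $\|f\|_s\le Cr^s\|f\|$ on the spectral subspace of $T$ for $[-r,r]$, $r\ge1$.*

*(ii) $|\lambda_j(T)-\lambda_j|\le Ch\langle\lambda_j\rangle$ for all $j$.*

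*(iii) If $T'$ is admissible and $\|(T'-T)f\|\le\sum_{s=1}^p\varepsilon_s\|f\|_s$ on $H^p$, then $|\lambda_j(T')-\lambda_j(T)|\le C\sum_{s=1}^p\varepsilon_s\langle\lambda_j\rangle^s$ for all $j$.*

*Proof.* Write $T-z_0=\big(1+(T-D)(D-z_0)^{-1}\big)(D-z_0)$. If $C_sh\le\frac12$, a Neumann series shows that $(T-z_0)^{-1}:H^s\to H^{s+1}$ exists and has norm at most $2$. This proves the first assertions and (i).

Let $T'$ be admissible. The operators $T_\theta=(1-\theta)T+\theta T'$ are admissible uniformly in $\theta\in[0,1]$, and they form a self-adjoint analytic family of type (A). By [10, Theorem VII.3.9], their eigenvalues are given by analytic branches $e(\theta)$, with analytic normalized eigenvectors $f(\theta)$. Thus
$$e'(\theta)=\big(f(\theta),(T'-T)f(\theta)\big).$$
No branch meets $z_0$, and (i) gives $|e'|\le Ch|e-z_0|$. So only finitely many branches enter any bounded interval. Hence each $\lambda_j(T_\theta)$ is continuous and piecewise analytic, and satisfies the same derivative formula.

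Taking $T'=D$ and integrating gives (ii). For (iii), parts (i) and (ii) bound the derivative of $\lambda_j(T_\theta)$ by $C\sum\varepsilon_s\langle\lambda_j\rangle^s$. ∎

The same argument applies to a bounded self-adjoint perturbation $X$ of any operator $T$ as in Section 1.3. It gives
$$|\lambda_j(T+X)-\lambda_j(T)|\le\|X\|\qquad\text{if }\|X\|<\operatorname{dist}(z_0,\operatorname{sp}T).\tag{6}$$

**Lemma 6.** *Let $T$ be self-adjoint, let $B$ be self-adjoint on a finite-dimensional space $F$, and let $U:F\to\operatorname{Dom}T$ be an isometry. Put $R=TU-UB$ and $Q=1-UU^*$. Then $T^\perp=QT|_{Q\operatorname{Dom}T}$ is self-adjoint in $\operatorname{Ran}Q$, and*
$$T=(UBU^*\oplus T^\perp)+X,\qquad\|X\|\le2\|R\| .$$
*Moreover $\|T^\perp\psi\|^2=\|T\psi\|^2-\|R^*\psi\|^2$ for $\psi\in Q\operatorname{Dom}T$.*

*Proof.* We have $TUU^*=UBU^*+RU^*$ and $U^*TQ=R^*Q$. Hence $T=UBU^*+QTQ+X$ with $X=RU^*+UR^*Q$. The operator $X$ is bounded, and it is symmetric because the other terms are. So $T-X$ is self-adjoint, and it is reduced by $Q$. The last claim follows from $U^*T\psi=R^*\psi$. ∎

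## 3. The effective operator

Let $\tau=t/h$, and let a prime denote $\partial_\tau$. Let $\mathcal S^r$ be the set of formal series $\sum_{k\ge0}h^kY_k(\tau)$ in which $Y_k$ is a polynomial in $\tau$ whose coefficients are differential operators on $S$ of order at most $r+2k/3$. An operator of negative order is zero. Then $\mathcal S^r\mathcal S^{r'}\subset\mathcal S^{r+r'}$.

Each $\mathcal S^r$ is stable under $\partial_\tau$, under formal adjoints on $\Gamma$, and under the mean
$$\mathbb M[Y]=2\int_0^\infty e^{-2\tau}Y(\tau)\,d\tau,\qquad\mathbb M[\tau^k]=k!\,2^{-k}.$$
Put $D_k=D^{(k)}/k!$, and let $\mathbf D=\sum_kh^k\tau^kD_k$ be the Taylor series of $D(h\tau)$. Note that $h\mathbf D\in\mathcal S^{1/3}$.

By Lemma 4, the ansatz $(v,w)=e^{-\tau}(Vf,Wf)$ formally intertwines $H_m$ with an operator $A$ on $\Gamma$ if
$$h\mathbf DV+W'-2W=hVA,\qquad -V'-h\mathbf DW=hWA,\qquad W(0)=0.\tag{7}$$

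**Proposition 7.** *There are $V\in\mathcal S^0$, $W\in\mathcal S^{-1/3}$ and a $\tau$-independent symmetric series $A=\sum h^kA_k$ that satisfy (3), (4), (7) and*
$$\mathbb M[V^*V+W^*W]=1,\qquad V=1+O(h^3),\qquad W=O(h^2).\tag{8}$$

*Proof.* **Step 1: recursion.** We first solve (7) with the normalization $\mathbb M[V]=1$, without requiring symmetry. The equations of order $h^0$ and $h^1$ hold with $V_0=1$, $W_0=V_1=W_1=0$ and $A_0=D$. For $k\ge2$, the equations of order $h^k$ are
$$V_k'=-\{D,W_{k-1}\}-Y_k,\qquad W_k'-2W_k=A_{k-1}-Z_k,\qquad W_k(0)=0,$$
where
$$Y_k=\sum_{i=1}^{k-2}\big(\tau^iD_iW_{k-1-i}+W_{k-1-i}A_i\big),$$
$$Z_k=[D,V_{k-1}]+\tau^{k-1}D_{k-1}+\sum_{i=1}^{k-2}\big(\tau^iD_iV_{k-1-i}-V_{k-1-i}A_i\big).$$
Both $Y_k$ and $Z_k$ are known from the earlier steps. The first equation and $\mathbb M[V_k]=0$ determine the polynomial $V_k$. The other two are solved by
$$A_{k-1}=\mathbb M[Z_k],\qquad W_k(\tau)=\int_0^\infty e^{-2\sigma}\big(Z_k(\tau+\sigma)-A_{k-1}\big)\,d\sigma,$$
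and $W_k$ is a polynomial.

**Step 2: orders.** We show by induction that
$$\operatorname{ord}V_k\le\tfrac{2k}3,\qquad\operatorname{ord}[D,V_k]\le\tfrac{2k+1}3,\qquad\operatorname{ord}W_k\le\tfrac{2k-1}3,$$
and that $\operatorname{ord}A_{k-1}\le\frac{2k-1}3$ when $k\ge2$. The cases $k=0,1$ are clear.

Let $k\ge2$. For $1\le i\le k-2$, both $D_i$ and $A_i$ have order at most $(2i+1)/3$. The induction hypothesis therefore gives
$$\operatorname{ord}Y_k\le\tfrac{2k-2}3,\qquad\operatorname{ord}Z_k\le\tfrac{2k-1}3,\qquad\operatorname{ord}\{D,W_{k-1}\}\le\tfrac{2k}3 .$$
This proves the bounds on $V_k$, $W_k$ and $A_{k-1}$. For the commutator, note that
$$[D,V_k]'=-[D^2,W_{k-1}]-[D,Y_k],\qquad\mathbb M\big[[D,V_k]\big]=0 .$$
Since $D^2$ has scalar principal symbol, $[D^2,W_{k-1}]$ has order at most $1+\operatorname{ord}W_{k-1}\le 2k/3$. The term $[D,Y_k]$ has order at most $(2k+1)/3$. This closes the induction.

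Denote this solution by $(\tilde V,\tilde W,\tilde A)$. We have shown that $\tilde V\in\mathcal S^0$ and $\tilde W\in\mathcal S^{-1/3}$, and that $[D,\tilde V]$ and $\tilde A-D$ lie in $\mathcal S^{1/3}$.

**Step 3: first terms.** The recursion gives
$$\tilde V_2=0,\qquad\tilde W_2=\tfrac\tau2D_1,\qquad\tilde V_3=-\tfrac14\big(\tau^2-\tfrac12\big)\{D,D_1\}.$$
Since $\mathbb M[\tilde W'-2\tilde W]=-2\tilde W(0)=0$, the mean of the first equation in (7) is $\tilde A=\mathbb M[\mathbf D\tilde V]$. Hence
$$\tilde A_k=2^{-k}D^{(k)}\quad(k\le3),\qquad\tilde A_4=\tfrac1{16}D^{(4)}-\tfrac18D_1\{D,D_1\}.$$
Using $\mathbb M[\tilde V]=1$, we also find
$$G:=\mathbb M[\tilde V^*\tilde V+\tilde W^*\tilde W]=1+\tfrac18h^4D_1^2+O(h^5).$$

**Step 4: symmetrization.** Multiply the first two equations of (7) on the left by $\tilde V^*$ and $\tilde W^*$, add them, and take the mean. Integration by parts and $\tilde W(0)=0$ give
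$$hG\tilde A=h\,\mathbb M[\tilde V^*\mathbf D\tilde V-\tilde W^*\mathbf D\tilde W]-\mathbb M[(\tilde V')^*\tilde W+\tilde W^*\tilde V'].$$
So $G\tilde A$ is symmetric. Define $G^{\pm1/2}\in\mathcal S^0$ by the binomial series, and set
$$V=\tilde VG^{-1/2},\qquad W=\tilde WG^{-1/2},\qquad A=G^{1/2}\tilde AG^{-1/2}=G^{-1/2}(G\tilde A)G^{-1/2}.$$
Then $A$ is symmetric, and (7) and (8) hold.

By the Leibniz rule, $[D,\tilde V^*\tilde V]\in\mathcal S^{1/3}$. Since $\tilde W^*\tilde W\in\mathcal S^{-2/3}$, also $[D,\tilde W^*\tilde W]\in\mathcal S^{1/3}$. Hence $[D,G]$ lies in $\mathcal S^{1/3}$, and by the Leibniz rule so does $[D,G^{-1/2}]$. Therefore
$$A-D=G^{1/2}[D,G^{-1/2}]+G^{1/2}(\tilde A-D)G^{-1/2}\in\mathcal S^{1/3},$$
which is (3). Finally, $A_k=\tilde A_k$ for $k\le3$ and $A_4=\tilde A_4+\frac1{16}[D_1^2,D]$, which is (4). ∎

## 4. Proof of Theorem 2

Put $\rho=m^\gamma$ and $\eta=h\rho^{2/3}=h^{1-2\gamma/3}$. Then $\eta\to0$ and $1/\rho=o(h)$.

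Let $\Pi$ be the orthogonal projection onto $F$. The elements of $F$ are smooth, since they are finite combinations of eigenvectors of $D$. By Lemma 5(i), for $Y\in\mathcal S^r$ and each fixed $k,s$,
$$\|h^kY_k(\tau)f\|_s\le C(1+\tau)^C\rho^{r+s}\eta^k\|f\|\qquad(f\in F).\tag{9}$$

### 4.1 An almost invariant subspace

A superscript $[K]$ denotes the truncation of a series after the term $h^K$. Let
$$\phi(t)=\sqrt{2m}\,e^{-mt}\chi(t/\sqrt h).$$
For a smooth section $f$, let $Jf$ be the function, supported in the collar, with components
$$(v,w)=\phi(t)\big(V^{[K]}(\tau)f,\;W^{[K]}(\tau)f\big).$$
Then $Jf\in\operatorname{Dom}H_m$ and $\|Jf\|\le C\|f\|_K$. We claim that for $f\in F$
$$\big|\|Jf\|^2-\|f\|^2\big|\le C\eta^{K+1}\|f\|^2,\qquad\|(H_mJ-JL_K)f\|\le C\rho\,\eta^K\|f\|.\tag{10}$$

The cutoff $\chi(t/\sqrt h)$ equals $1$ for $\tau\le\frac12h^{-1/2}$. By (9) and the factor $e^{-\tau}$, all terms containing $1-\chi^2$ or $\chi'$ are therefore $O(h^\infty)$.

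By (8), $\mathbb M[V^{[K]*}V^{[K]}+W^{[K]*}W^{[K]}]-1$ is a polynomial in $h$ that lies in $\mathcal S^0$ and has no terms of degree $\le K$. So (9) gives the first estimate in (10).

By Lemma 4, the components of $h(H_mJ-JA^{[K]})f$ are, apart from the $\chi'$ terms, $\phi\,r_1f$ and $\phi\,r_2f$, where
$$r_1=hD(h\tau)V^{[K]}+(W^{[K]})'-2W^{[K]}-hV^{[K]}A^{[K]},$$
$$r_2=-(V^{[K]})'-hD(h\tau)W^{[K]}-hW^{[K]}A^{[K]}.$$
Replace $D(h\tau)$ by $\mathbf D^{[K]}$. By Taylor's formula and (9), this changes $r_if$ by at most $C(1+\tau)^Ch^{K+2}\rho\|f\|$ in norm. After the replacement, each $r_i$ is a polynomial in $h$ that lies in $\mathcal S^{1/3}$. By (7), it has no terms of degree $\le K$. Using (9), $h\le\eta$ and $\int\phi^2(1+\tau)^C\,dt\le C$, we obtain
$$\|(H_mJ-JA^{[K]})f\|\le Ch^{-1}\rho^{1/3}\eta^{K+1}\|f\|=C\rho\,\eta^K\|f\| .$$
Since $h^{3/2}\rho=\eta^{3/2}$, estimate (5) with large $p$ gives $\|J(A^{[K]}-L_K)f\|=O(h^\infty)\|f\|$. This proves (10).

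From now on, restrict $J$ to $F$. Put $Z=(J^*J)^{-1/2}=1+O(\eta^{K+1})$ and $U=JZ$. Then $U$ is an isometry with range $JF$, and
$$R:=H_mU-UL_K=(H_mJ-JL_K)Z+J[L_K,Z-1]$$
has norm at most $C\rho\eta^K$. By the choice of $K$, $\|R\|\le\frac12h^M$ for small $h$.

Lemma 6 now gives the decomposition in Theorem 2, with $H^{\rm b}=H_m^\perp$. This operator has compact resolvent because $H_m-X$ does.

### 4.2 A trace inequality on the complement

Let $\mathcal C_h\subset\Omega$ be the collar $\{0<t<\sqrt h\}$.

**Lemma 8.** *Uniformly in $\psi\in\operatorname{Dom}H_m$ with $\psi\perp JF$,*
$$m\int_\Gamma|\psi|^2\le\Big(\frac12+o(1)\Big)\int_{\mathcal C_h}|\nabla\psi|^2 .$$

*Proof.* Put $b^2=m\int_\Gamma|\psi|^2$ and $e^2=\int_{\mathcal C_h}|\nabla\psi|^2$. Let $(v,w)$ be the components of $\psi$. All $t$-integrals below are over $(0,\sqrt h)$.

Since $w(0)=0$, we have $\|v(0)\|=\sqrt h\,b$. Integration along normal lines gives
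$$\|v(t)\|+\|w(t)\|\le C(\sqrt h\,b+\sqrt t\,e)\le C\sqrt h\,(1+\tau)^{1/2}(b+e).\tag{11}$$
In particular $\|\psi\|_{L^2(\mathcal C_h)}\le C\sqrt h\,(b+e)$. Differentiating $v=a_t^{1/2}P\,\psi\circ\Phi_t$, we then get
$$\Big(\int\|\partial_tv\|^2dt\Big)^{1/2}\le e+C\sqrt h\,(b+e),\qquad\Big(\int\|v\|_1^2\,dt\Big)^{1/2}\le C(b+e).\tag{12}$$

Consider the section $g=\int\phi(t)v(t)\,dt$. For $f\in F$, orthogonality gives
$$0=(Jf,\psi)=(f,g)+\int\phi\,\Big[\big((V^{[K]}-1)f,v\big)+\big(W^{[K]}f,w\big)\Big]dt .$$
By (9), (11) and $\int\phi\,(1+\tau)^Cdt\le C\sqrt h$, the last integral is at most $C\eta h(b+e)\|f\|$ in modulus. Hence $\|\Pi g\|\le C\eta h(b+e)$.

For the high frequencies, $\|\phi\|_{L^2}\le1$ and (12) give
$$\|(1-\Pi)g\|\le\rho^{-1}\|L_Kg\|\le C\rho^{-1}\|g\|_1\le C\rho^{-1}(b+e).$$
Together these show that $\|g\|=o(h)(b+e)$.

Finally, let $\Psi(t)=\int_t^\infty\phi$. Then $\Psi(0)=\sqrt{2h}\,(1+o(1))$ and $0\le\Psi\le\sqrt{2h}\,e^{-mt}$, so $\|\Psi\|_{L^2}\le h$. Integration by parts gives
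$$\Psi(0)v(0)=g-\int\Psi\,\partial_tv\,dt .$$
Taking norms, using (12) and dividing by $h$, we find $\sqrt2\,b\le e+o(1)(b+e)$. The lemma follows. ∎

### 4.3 The bulk eigenvalues

Let $q(\psi)$ denote the quantity in (1). By Lemma 8, for large $m$ and $\psi\in\operatorname{Dom}H^{\rm b}$,
$$q(\psi)\ge\int_{\Omega\setminus\mathcal C_h}|\nabla\psi|^2+\frac13\int_{\mathcal C_h}|\nabla\psi|^2,\qquad m\int_\Gamma|\psi|^2\le\int_\Omega|\nabla\psi|^2.\tag{13}$$
By Lemma 6, the quadratic form of $(H^{\rm b})^2-m^2$ is $q(\psi)-\|R^*\psi\|^2$, and $\|R\|\to0$. Let $\nu_k(m)$ be its $k$-th eigenvalue.

A fixed finite-dimensional subspace of $C_c^\infty(\Omega,\mathbb C^N)$ is orthogonal to $JF$ for large $m$, because the supports are disjoint. On such a subspace $q(\psi)=\|\nabla\psi\|^2$. The min-max principle and density give $\limsup\nu_k(m)\le\mu_k$.

Conversely, take a sequence $m\to\infty$ along which $\nu_k(m)$ tends to its lower limit $\nu$. Take orthonormal eigenvectors for $\nu_1(m),\dots,\nu_k(m)$. By (13), they are bounded in $H^1(\Omega)$ and their traces tend to zero. Along a subsequence they converge, weakly in $H^1$ and strongly in $L^2$, to $k$ orthonormal elements of $H_0^1(\Omega,\mathbb C^N)$.

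Let $\psi$ lie in the span of these limits. For every $\Omega'\Subset\Omega$, (13) and weak lower semicontinuity give $\int_{\Omega'}|\nabla\psi|^2\le\nu\|\psi\|^2$. Letting $\Omega'$ exhaust $\Omega$ and applying the min-max principle, we get $\mu_k\le\nu$. This proves Theorem 2. ∎

## 5. Proof of Theorem 1

**Comparison with $L_{K'}$ for large $K'$.** Fix $K$. Apply Theorem 2 with $\gamma=5/4$, $M=K+3$ and a sufficiently large integer $K'>K$ in place of $K$. Choose $\Lambda'\in(\Lambda,\mu_1)$, and put $\omega=\sqrt{m^2+\Lambda}$ and $\omega'=\sqrt{m^2+\Lambda'}$.

For large $m$, $H^{\rm b}$ has no spectrum in $[-\omega',\omega']$. So $H_m-X$ and $L_{K'}$ have the same eigenvalues in this interval, with the same multiplicities. They also have the same indices, since the interval contains $z_0$.

By Lemma 5, these eigenvalues stay a fixed distance away from $z_0$, so (6) applies. Moreover $\omega'-\omega\ge ch>\|X\|$ for some $c>0$. We conclude that
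$$|E_j(m)-\lambda_j(L_{K'})|\le h^{K+3}\quad\text{whenever }|E_j(m)|\le\omega\text{ or }|\lambda_j(L_{K'})|\le\omega.\tag{14}$$
By Lemma 5(ii), all such $j$ satisfy $|\lambda_j|\le2m$.

**Comparisons on the boundary.** Let $j$ be any index with $|\lambda_j|\le2m$. By Lemma 5(iii), (3) and $o_{k+1}\le o_k+1$,
$$|\lambda_j(L_{K'})-\lambda_j(L_K)|\le C\sum_{k=K+1}^{K'}h^k\langle\lambda_j\rangle^{o_k}\le Ch^{K+1}\langle\lambda_j\rangle^{o_{K+1}}.\tag{15}$$
Since $o_{K+1}=\lfloor2K/3\rfloor+1$, (14) and (15) prove the estimate in (a).

For $1\le K\le3$, (5) with $s=0$ and $p=2$ gives $\|(A^{[K]}-L_K)f\|\le Ch^4\|f\|_3$. So replacing $L_K$ by $A^{[K]}$ changes the $j$-th eigenvalue by at most $Ch^4\langle\lambda_j\rangle^3$. This is bounded by the right side of (15), because $o_{K+1}=K$ for these $K$. For $K=0$ we have $L_0=A^{[0]}=D$. This completes (a) and gives the first estimate in (b).

Finally, $\|(D(h/2)-A^{[1]})f\|\le Ch^2\|f\|_1$. Lemma 5(iii) and the above comparisons with $K=1$ give
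$$|\lambda_j(L_{K'})-\lambda_j(D(h/2))|\le Ch^2\langle\lambda_j\rangle\qquad(|\lambda_j|\le2m).\tag{16}$$
With (14), this is the second estimate in (b). ∎

## 6. Proof of Corollary 3

**(i)** Let $\mathcal K=\ker(D-\lambda)$, with orthogonal projection $\pi$. Define maps $Y_k:\mathcal K\to C^\infty(\Gamma,S)$ and $B_k:\mathcal K\to\mathcal K$ as follows. Let $Y_0$ be the inclusion and $B_0=\lambda$. For $k\ge1$, let
$$B_k=\pi\sum_{i=1}^kA_iY_{k-i},\qquad(D-\lambda)Y_k=\sum_{i=1}^k(Y_{k-i}B_i-A_iY_{k-i}),\qquad\pi Y_k=0 .$$
The middle equation is solvable because its right side is orthogonal to $\mathcal K$. By construction, $A^{[K]}Y^{[K]}-Y^{[K]}B^{[K]}=O(h^{K+1})$.

Fix $K\ge1$, and put
$$\hat Y=Y^{[K]}\big(Y^{[K]*}Y^{[K]}\big)^{-1/2},\qquad\hat B(h)=\hat Y^*A^{[K]}\hat Y .$$
The matrix $\hat B(h)$ is Hermitian and analytic near $h=0$, and $\hat B(h)=\lambda+h\,\pi A_1\pi+O(h^2)$. Moreover
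$$A^{[K]}\hat Y-\hat Y\hat B=(1-\hat Y\hat Y^*)A^{[K]}\hat Y=O(h^{K+1}).$$
By (5), also $L_K\hat Y-\hat Y\hat B=O(h^{K+1})$.

By Lemma 5(ii), $L_K$ has exactly $\dim\mathcal K$ eigenvalues in a fixed small neighbourhood of $\lambda$. By Lemma 6 and (6), they agree with those of $\hat B(h)$ up to $O(h^{K+1})$. By Theorem 1(a), so do the corresponding $E_j(m)$.

By Rellich's theorem [10, Theorem II.6.1], the ordered eigenvalues of $\hat B(h)$ are given by convergent power series for small $h\ge0$. Since $K$ is arbitrary and asymptotic coefficients are unique, the expansion follows. The formula for $c_{j,1}$ follows from $A_1=\frac12\dot D$ and (2), because $c(\operatorname{grad}\kappa)$ is skew-Hermitian.

**(ii)** If $|E_j(m)|\le m$, then $|\lambda_j(D(h/2))|\le m+Ch$ by Theorem 1(b). Conversely, suppose that $|\lambda_j(D(h/2))|\le m-Ch$ with $C$ large. Then $|\lambda_j|\le2m$ by Lemma 5(ii), so $|\lambda_j(L_{K'})|\le m-h$ by (16), and $|E_j(m)|\le m$ by (14). This proves the two inequalities.

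With Lemma 5(ii), they imply $\mathcal N(D;m-C)\le\mathcal N(H_m;m)\le\mathcal N(D;m+C)$. It remains to apply the classical sharp Weyl law [11] (see also [12]). It states that a Dirac-type operator on a bundle of rank $N/2$ over a closed $(d-1)$-dimensional manifold $\Gamma$ satisfies
$$\mathcal N(D;r)=\tfrac N2(2\pi)^{1-d}\omega_{d-1}|\Gamma|\,r^{d-1}+O(r^{d-2}).$$

**(iii)** Apply Theorem 2 with $\gamma=5/4$ and $M=1$, and put $G_z=(L_K-z)^{-1}\Pi$. Since $\|(H^{\rm b}-z)^{-1}\|=O(h)$, we have
$$(H_m-z)^{-1}=UG_zU^*+O(h).$$
Lemma 5(i) gives $\|G_zf\|_s\le C\rho^{s-1}\|f\|$ for $s\ge1$. Since $V-1$ and $W$ lie in $\mathcal S^0$ and are $O(h^2)$,
$$\|(J-J_0)G_z\|\le C\sum_{k=2}^Kh^k\rho^{2k/3-1}\le C/\rho .$$
Also $\|U-J\|=O(\eta^{K+1})=O(h)$. Hence $\|(U-J_0)G_z\|=O(h)$, and likewise for $\bar z$. It follows that
$$UG_zU^*-J_0G_zJ_0^*=(U-J_0)G_zU^*+J_0\big((U-J_0)G_{\bar z}\big)^*=O(h).$$
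Finally, $G_z-(L_K-z)^{-1}=O(1/\rho)$, and $(L_K-z)^{-1}-(D-z)^{-1}=O(h)$ by admissibility. ∎

## 7. Examples and sharpness

**The unit ball.** Here $D(t)=D/(1-t)$, so $A_0,\dots,A_4$ are polynomials in $D$. Theorem 1(a) with $K=4$ gives, uniformly in the gap,
$$E_j(m)=\lambda_j\Big(1+\frac1{2m}+\frac1{2m^2}+\frac3{4m^3}+\frac{6-\lambda_j^2}{4m^4}\Big)+O\Big(\frac{\langle\lambda_j\rangle^3}{m^5}\Big).\tag{17}$$
The round sphere has no zero eigenvalue, so
$$E_j(m)-\lambda_j=\frac{\lambda_j}{2m}\big(1+O(h)\big),\qquad E_j(m)-\lambda_j\big(D(h/2)\big)=\frac{\lambda_j}{4m^2}\Big(1-\frac{\lambda_j^2}{m^2}+O(h)\Big).$$
Thus in Theorem 1(b) the powers of $m$ cannot be improved, and the factors $\langle\lambda_j\rangle$ cannot be replaced by lower powers.

The eigenvalues of $D$ of size $r$ have multiplicity comparable to $r^{d-2}$. By Corollary 3(ii), $\mathcal N(H_m;m)$ therefore increases by at least $cm^{d-2}$ on certain $m$-intervals of length $O(1/m)$. So the remainder in the Weyl law is not $o(m^{d-2})$.

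As an independent check, take $d=3$ and $\lambda_j=1$. Separation of variables gives the exact equation $\tanh k=k/(1+m-E)$, with $k=\sqrt{m^2-E^2}$. For $E=1+x$ this becomes $2mx=1+2x+2x^2$, up to exponentially small terms. Hence $x=\frac12h+\frac12h^2+\frac34h^3+\frac54h^4+O(h^5)$, in agreement with (17).

**Planar domains.** Let $\Omega\subset\mathbb R^2$ be simply connected with perimeter $\ell$, and take $z_0=0$. In a parallel frame, sections of $S$ are antiperiodic functions of the arc length $s$, and $D(t)=\frac12\{(1-t\kappa)^{-1},-\mathrm i\partial_s\}$. Thus $A^{[3]}=\frac12\{p,-\mathrm i\partial_s\}$ with $p=\sum_{k=0}^3k!\,(h\kappa/2)^k$. Its eigenvalues are $(2j-1)\pi/\int_\Gamma p^{-1}$. Expanding $p^{-1}$ and using $\int_\Gamma\kappa=2\pi$, we obtain, uniformly in the gap,
$$E_j(m)=\frac{(2j-1)\pi}{\ell-\dfrac\pi m-\dfrac1{4m^2}\displaystyle\int_\Gamma\kappa^2-\dfrac3{8m^3}\displaystyle\int_\Gamma\kappa^3}+O\Big(\frac{\langle j\rangle^3}{m^4}\Big).$$
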